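\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathfrak F}
\newcommand{\MP}{\operatorname{MP}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Superprocesses with interactive branching]{Superprocesses with nondegenerate interactive branching: uniqueness in law in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

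\begin{abstract}
We study the superprocess on $\T^d$ whose branching rate depends on the whole population, formally
$$\partial_tX=\Delta X+\sqrt{\gamma(X,x)X}\,\dot W,\qquad \gamma>0.$$
Uniqueness for its martingale problem is a long-standing question. We prove it in every dimension when $\gamma$ is a smooth function of finitely many local averages of $X$, with no smallness assumption. More generally, we allow any Feller motion on a compact space and any rate that is locally the Fourier transform of a measure with a finite moment of some positive order. This class contains analytic rates and some rates that are only H\"older continuous. To our knowledge, earlier theorems for rates depending on both the population and the position were confined to countable state spaces, to dimension one, or to small perturbations of a constant. The case of a general rate that is Lipschitz in the Wasserstein metric is not settled here.
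\end{abstract}
\maketitle

\section{Introduction}

Let $\T^d$ be the $d$-dimensional torus. We consider the stochastic heat equation with branching noise
\begin{equation}\label{eq:spde}
\partial_tX=\Delta X+\sqrt{\gamma(X,x)X}\,\dot W,\qquad X_0=\mu_0,
\end{equation}
where $\mu_0$ is a finite measure and $\gamma(\mu,x)>0$ is the rate at which an individual at $x$ branches when the population is $\mu$. For constant $\gamma$ this is super-Brownian motion, which has no density when $d\ge2$. So \eqref{eq:spde} is read as a martingale problem. A solution is a continuous process of finite measures, started at $\mu_0$, such that for each smooth $\phi$
$$
M^\phi_t=\ip{X_t}{\phi}-\ip{\mu_0}{\phi}-\int_0^t\ip{X_s}{\Delta\phi}\,ds
$$
is a continuous local martingale with $[M^\phi]_t=\int_0^t\ip{X_s}{\gamma(X_s,\cdot)\phi^2}\,ds$.

Our main theorem treats rates determined by local averages of the population.

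\begin{theorem}\label{thm:main}
Let $d,n\ge1$ and let $k:\T^d\times\T^d\to\R^n$ be smooth. Let $G=G(x,y):\T^d\times\R^n\to(0,\infty)$ be continuous, together with its $y$-derivatives of order at most $n+d+1$. Put
\begin{equation}\label{eq:localavg}
\gamma(\mu,x)=G\Big(x,\int_{\T^d}k(x,x')\,\mu(dx')\Big).
\end{equation}
Then for every finite measure $\mu_0$ the martingale problem \eqref{eq:spde} has a solution, and its law is unique. These laws form a strong Markov family.
\end{theorem}

The function $G$ need not be bounded, monotone or close to a constant. For example, one may take $\gamma(\mu,x)=1+(k*\mu)(x)$ or $\gamma(\mu,x)=e^{-(k*\mu)(x)}$ with a smooth $k\ge0$. When $d=1$, the theorem gives uniqueness in law among nonnegative function-valued solutions of \eqref{eq:spde}.

\subsection{Uniqueness of martingale solutions and interactive branching}

In finite dimensions, a continuous and nondegenerate covariance determines the law of a diffusion \cite{SV}. For the one-dimensional equation $\partial_tu=\Delta u+g(u)\dot W$ with a general H\"older $g$, the threshold for uniqueness is $3/4$ \cite{MP11,MMP14}. Han showed that nondegeneracy lowers it, first to $2/3$ \cite{Han26a} and then to every positive exponent \cite{Han26b}. Those theorems, like \cite{BP12}, need the noise coefficient to stay away from zero. They therefore exclude branching noise, which motivated much of the subject.

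For branching noise, the natural nondegeneracy condition is $\gamma>0$. Whether it yields uniqueness is a basic open problem on measure-valued diffusions; see \cite[Chapter V]{Per02} and the introduction of \cite{ABBP}. Existence is classical \cite{MR93}. The main uniqueness results known to us are the following.

\begin{enumerate}
\item Interaction in the growth rate is handled by Dawson's Girsanov theorem \cite{Daw78}. Interaction in the spatial motion is handled by Perkins' historical calculus \cite{Per95}.
\item Donnelly and Kurtz \cite{DK99} allow a branching rate that depends on the population but not on the position.
\item Dawson and March \cite{DM95} treat the Fleming--Viot analogue when the sampling rate is close to a constant in a very strong norm. This is the closest predecessor of our argument.
\item On a finite state space, uniqueness holds for continuous rates \cite{ABBP}; see also \cite{BP03}. Countable state spaces are treated in \cite{BP04}.
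\item In dimension one there are results based on duality \cite{Myt98,AT00} and on the distribution function of the population \cite{MX15}. Recent work treats coefficients depending on the density \cite{LXY26,Con26}. These approaches use a density or the order of the line.
\end{enumerate}

None of these covers \eqref{eq:localavg} for $d\ge2$, even with $G$ and $k$ of class $C^\infty$.

\subsection{Generalizations: Fourier rates, growth, and the whole space}

Let $E$ be a compact metric space and $\M$ the space of finite measures on $E$, with the weak topology. Let $A$ generate a strongly continuous semigroup $(P_t)$ of Markov operators on $C(E)$. Given a continuous $\gamma:\M\times E\to(0,\infty)$ and a bounded Borel $b:\M\times E\to\R$, we say that a continuous adapted $\M$-valued process $X$ solves $\MP(\gamma,b)$ if, for each real $\phi\in D(A)$,
\begin{equation}\label{eq:mp}
M^\phi_t=\ip{X_t}{\phi}-\ip{X_0}{\phi}-\int_0^t\ip{X_s}{A\phi+b(X_s,\cdot)\phi}\,ds
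\end{equation}
is a continuous local martingale with $[M^\phi]_t=\int_0^t\ip{X_s}{\gamma(X_s,\cdot)\phi^2}\,ds$. It is enough to take $\phi$ in a core. The problem is \emph{well posed} if from each deterministic initial state there is a solution, with a unique law on $C([0,\infty);\M)$.

Write $\|\cdot\|$ for the supremum norm. For $\kappa\in(0,1)$, let $\FF_\kappa$ be the set of functions
\begin{equation}\label{eq:fourier}
F(\mu,x)=\int g_\omega(x)\,e^{i\ip{\mu}{\psi_\omega}}\,\pi(d\omega)
\end{equation}
for which
$$
\|F\|_\kappa:=\inf\int\|g_\omega\|\,(1+\|\psi_\omega\|)^\kappa\,\pi(d\omega)<\infty .
$$
Here $\pi$ is a $\sigma$-finite measure on any measurable space, and the maps $\omega\mapsto g_\omega\in C(E;\C)$ and $\omega\mapsto\psi_\omega\in C(E;\R)$ are measurable. The infimum is over all representations. This is an infinite-dimensional version of the condition in \cite{Bar93}. We call $\gamma$ \emph{locally Fourier} if each point of $\M$ has a neighbourhood $U$ such that $\gamma$ agrees on $U\times E$ with an element of some $\FF_\kappa$.

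\begin{theorem}[Locally Fourier rates]\label{thm:general}
If $\gamma>0$ is locally Fourier and $b$ is bounded and Borel, then $\MP(\gamma,b)$ is well posed, and its solutions form a strong Markov family.
\end{theorem}

Locally Fourier functions form an algebra. By the Stone--Weierstrass theorem it is dense in $C(\M\times E)$ for locally uniform convergence. Theorem \ref{thm:main} is a consequence of part (a) below.

\begin{proposition}[Examples]\label{prop:examples}
The following functions are locally Fourier.
\begin{enumerate}
\item[(a)] The rates \eqref{eq:localavg} of Theorem \ref{thm:main}.
\item[(b)] $g(x)h(\ip{\mu}{f})$, where $g\in C(E)$, $f\in C(E;\R^n)$ and $h\in H^s_{\rm loc}(\R^n)$ with $s>n/2$. For $n=1$ this includes every locally $\beta$-H\"older $h$ with $\beta>1/2$.
\item[(c)] On $E=\T^d$, the function $\|\mu-\nu\|_{H^{-s}}^\beta$, where $\nu\in\M$, $s>d/2$ and $0<\beta\le1$.
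\item[(d)] On $E=\T^d$, every $\gamma$ such that, near each $\mu_0$, the map $\mu\mapsto\gamma(\mu,\cdot)$ extends to a bounded holomorphic map from a ball of complex $H^{-s}$ centred at $\mu_0$ into $C(E;\C)$, for some $s>d$.
\end{enumerate}
\end{proposition}

The main theorem also transfers to the whole space, with test functions in $C_b^2(\R^d)$.

\begin{corollary}[The whole space]\label{cor:rd}
Let $k\in C_c^\infty(\R^d;\R^n)$ and let $G\in C^{n+d+1}(\R^n)$ satisfy $\inf G>0$. Put $\gamma(\mu,x)=G((k*\mu)(x))$, and let $b$ be bounded and Borel. Then uniqueness in law holds for \eqref{eq:mp} on $\R^d$, with $A=\Delta$, from every compactly supported finite measure.
\end{corollary}

Three natural cases are not covered by our results:
\begin{enumerate}
\item arbitrary positive rates that are Lipschitz in a Wasserstein metric;
\item the rates \eqref{eq:localavg} with $G$ only Lipschitz;
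\item simultaneous interaction in the branching rate and in the spatial motion.
\end{enumerate}

\subsection{Main ideas of the proof}

Following Stroock and Varadhan, we freeze the rate and write $\gamma=q(x)+F$. The frozen process acts explicitly on exponentials $e^{-\ip{\mu}{\phi}}$, through a Riccati equation for $\phi$. If $\phi$ is allowed to be complex, multiplication by a term of \eqref{eq:fourier} only translates $\phi$. This suggests comparing two solutions through the supremum of the difference of their complex Laplace functionals. Complex exponents are familiar from duality arguments for branching systems.

The obstacle is the factor $\ip{\mu}{\phi^2}$ in the generator. It acts on the Laplace functional as a derivative in $\phi$. We recover this derivative by Cauchy's formula, as in abstract Cauchy--Kovalevskaya theorems \cite{Nir72}. The cost grows as $\phi$ approaches the boundary of its domain.

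A change of measure shows that the flow pays for this cost. With the growth rate $b=-\gamma$ and the variable $w=\phi+1$, the Riccati equation becomes
$$
\partial_tw=Aw+\tfrac12q\,(1-w^2),\qquad \re w>0 .
$$
The reaction term moves $w$ towards $1$ along geodesics of the hyperbolic half-plane. The motion $A$ preserves hyperbolic discs, since they are convex. The cost of Cauchy's formula is $|1-w^2|/\re w$, which is, up to the factor $q/2$, the hyperbolic speed of the reaction flow. Hence a weight that is exponential in the hyperbolic distance to $1$ makes the perturbation a contraction when $\|F\|_\kappa$ is small.

Finally, $\FF_\kappa$ contains smooth cutoffs. The smallness of $F$ can therefore be obtained by localization, and need not be assumed.

\subsubsection{Explanation for the regularity assumption}
In \eqref{eq:localavg}, a Fourier mode of frequency $\xi$ in $G$ produces the exponent $\xi\cdot k(x,\cdot)$, which depends on $x$. To reach the form \eqref{eq:fourier}, we cut the torus into about $|\xi|^d$ cells. So $n$ derivatives of $G$ pay for the integration in $\xi$, another $d$ pay for the cells, and the last one provides the moment. We do not expect this count to be sharp.

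\section{Preliminaries: solution class and change of measure}

Since $E$ is compact, so is $\{\mu:\ip{\mu}{1}\le K\}$. On this set $\gamma$ is bounded above and away from zero. Put
$$\sigma_K=\inf\{t:\ip{X_t}{1}\ge K\}.$$
The space $D(A)$ is separable in the graph norm. After stopping at $\sigma_K$, the problem $\MP(\gamma,b)$ is thus defined by countably many martingales that are bounded on bounded time intervals. We use three facts from the general theory of such problems; see \cite[Sections 6.1--6.2]{SV} and \cite[Sections 4.4 and 4.6]{EK}.

\begin{enumerate}
\item[(M1)] Given the past at a finite stopping time, the conditional law of the future of a solution is almost surely a solution.
\item[(M2)] If the one-time marginals are unique from every deterministic initial state, then so is the path law. If the problem is well posed, the law depends measurably on the initial state and is strong Markov.
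\item[(M3)] Suppose the problem is well posed and a process satisfies its defining conditions up to a stopping time. Then, on an extension of the probability space, the process agrees up to that time with a solution.
\end{enumerate}

The next lemma is Dawson's Girsanov theorem \cite{Daw78} in the form we need.

\begin{lemma}[Changing the growth rate]\label{lem:girsanov}
Let $b,b'$ be bounded and Borel. From a given initial state $\mu_0$, the solution laws of $\MP(\gamma,b)$ and of $\MP(\gamma,b')$ are in one-to-one correspondence.
\end{lemma}

\begin{proof}
Work on the canonical space under a solution $\PP$ of $\MP(\gamma,b)$. The martingales $M^\phi$ extend to a martingale measure $M(ds,dx)$ with intensity $\gamma(X_s,x)X_s(dx)\,ds$. Let $Z$ be the stochastic exponential of
$$\int_0^\cdot\!\int_E\frac{b'-b}{\gamma}(X_s,x)\,M(ds,dx).$$
The bracket of this integral is bounded on $[0,T\wedge\sigma_K]$. So $\mathbb Q_K=Z_{T\wedge\sigma_K}\PP$ is a probability measure, under which $X$ solves $\MP(\gamma,b')$ up to $T\wedge\sigma_K$. Up to that time, $e^{-\|b'\|t}\ip{X_t}{1}$ is a nonnegative $\mathbb Q_K$-supermartingale. Therefore
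$$\E Z_T\ge\mathbb Q_K(\sigma_K>T)\ge1-K^{-1}e^{\|b'\|T}\ip{\mu_0}{1}.$$
Letting $K\to\infty$ shows that $Z$ is a martingale, so it defines a solution of $\MP(\gamma,b')$. Exchanging $b$ and $b'$ gives the inverse map.
\end{proof}

\begin{lemma}[Weak existence]\label{lem:exist}
If $\gamma>0$ is continuous and $b$ is bounded and Borel, then $\MP(\gamma,b)$ has a solution from every initial state.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:girsanov} we may take $b=0$. On each interval $[j/m,(j+1)/m]$, let $X^m$ evolve as the Dawson--Watanabe superprocess with motion $A$ and the fixed rate $\gamma(X^m_{j/m},\cdot)$ \cite[Chapter II]{Per02}. Its total mass is a nonnegative local martingale, so it reaches $K$ with probability at most $\ip{\mu_0}{1}/K$. Before that time, the drift and the bracket of $\ip{X^m}{\phi}$ are Lipschitz in time, uniformly in $m$, for each $\phi\in D(A)$. Hence the laws of $X^m$ are tight on $C([0,\infty);\M)$. By continuity of $\gamma$, every limit point solves $\MP(\gamma,0)$.
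\end{proof}

We also record some properties of $\FF_\kappa$, all immediate from \eqref{eq:fourier}. Its elements are continuous and satisfy $|F|\le\|F\|_\kappa$. The space is closed under absolutely convergent sums and under conjugation. Finally, $\|FF'\|_\kappa\le\|F\|_\kappa\|F'\|_\kappa$.

\section{The Riccati flow and the Duhamel formula}

Fix $q\in C(E;\R)$ with $q\ge\lambda>0$, and put
$$\HH=\{w\in C(E;\C):\re w>0\},\qquad e_w(\mu)=\exp\big(-\ip{\mu}{w-1}\big).$$
For $w\in\HH$ we have $|e_w(\mu)|\le e^{\ip{\mu}{1}}$. We measure the size of $w$ by
$$
\varrho(w)=\Big\|\frac{w-1}{w+1}\Big\|<1,\qquad
S(w)=\Big\|\frac{|w+1|^2}{4\re w}\Big\|=\frac1{1-\varrho(w)^2}\ge1 .
$$
The last equality follows from $|w+1|^2-|w-1|^2=4\re w$.

\begin{lemma}[Contraction of the flow]\label{lem:flow}
For $w\in\HH$, the equation
\begin{equation}\label{eq:riccati}
w_t=P_tw+\frac12\int_0^tP_{t-s}\big[q(1-w_s^2)\big]\,ds
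\end{equation}
has a continuous solution $[0,\infty)\to\HH$, with $\varrho(w_t)\le e^{-\lambda t}\varrho(w)$. Moreover, for $\kappa\in(0,1)$,
\begin{equation}\label{eq:integral}
\int_0^\infty\varrho(w_t)\,S(w_t)^{1+\kappa/2}\,dt\le\frac{2^{1+\kappa/2}}{\lambda\kappa}\,S(w)^{\kappa/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le r<1$, the set $\mathbb D_r=\{v\in\C:|v-1|\le r|v+1|\}$ is a closed Euclidean disc in the right half-plane. Put $r_0=\varrho(w)$. Let $f(v)=\frac12q(1-v^2)$ on $\mathbb D_{r_0}$, and extend $f$ to $\C$ by composing with the nearest-point projection onto $\mathbb D_{r_0}$. Then $f$ is bounded and Lipschitz, so
$$w_t=P_tw+\int_0^tP_{t-s}f(w_s)\,ds$$
has a global continuous solution. We claim that $w_t$ takes values in $\mathbb D_{r_0e^{-\lambda t}}$.

Let $\Theta_h$ be the flow of $\dot v=\frac12q(x)(1-v^2)$, applied at each point $x$. In the coordinate $z=(v-1)/(v+1)$ this equation reads $\dot z=-q(x)z$. So $\Theta_h$ maps $\mathbb D_r$ into $\mathbb D_{re^{-\lambda h}}$. By convexity, $P_h$ preserves the set of functions with values in $\mathbb D_r$. Thus, with $h=t/m$, the function $w^{(j)}=(P_h\Theta_h)^jw$ takes values in $\mathbb D_{r_0e^{-\lambda jh}}$.

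On $\mathbb D_{r_0}$ we have $\Theta_hv=v+hf(v)+O(h^2)$. Hence, uniformly in $j\le m$,
$$
w^{(j)}=P_{jh}w+h\sum_{l<j}P_{(j-l)h}f(w^{(l)})+O(h).
$$
The functions $w_{jh}$ satisfy the same relation with an error $o(1)$, because $(r,s)\mapsto P_rf(w_s)$ is uniformly continuous on $[0,t]^2$. The discrete Gronwall lemma gives $w^{(m)}\to w_t$ uniformly. This proves the claim, and with it \eqref{eq:riccati}.

The function $r\mapsto r(1-r^2)^{-1-\kappa/2}$ is increasing. Substituting $r=r_0e^{-\lambda t}$, we bound the left side of \eqref{eq:integral} by
$$
\frac1\lambda\int_0^{r_0}\frac{dr}{(1-r)^{1+\kappa/2}}\le\frac{2}{\lambda\kappa}(1-r_0)^{-\kappa/2}.
$$
It remains to note that $(1-r_0)^{-1}\le2S(w)$.
\end{proof}

The perturbation will move the exponent in two ways.

\begin{lemma}[Translations of the exponent]\label{lem:moves}
Let $w\in\HH$.
\begin{enumerate}
\item[(i)] If $\psi\in C(E;\R)$, then $w-i\psi\in\HH$ and $S(w-i\psi)\le(1+\|\psi\|)^2S(w)$.
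\item[(ii)] Suppose $g\in C(E;\C)$, $\|g\|\le1$, and $\zeta\in\C$ satisfies $8|\zeta|\varrho(w)S(w)\le1$. Then $w'=w+\zeta g(w^2-1)$ lies in $\HH$, and $S(w')\le\frac92S(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the real part does not change. Since $|w+1|\ge1$, we have $|w+1-i\psi|\le(1+\|\psi\|)|w+1|$.

For (ii), we have pointwise
$$|w^2-1|\le\varrho(w)|w+1|^2\le4\varrho(w)S(w)\re w .$$
So $|w'-w|\le\frac12\re w$. It follows that $\re w'\ge\frac12\re w$ and $|w'+1|\le\frac32|w+1|$.
\end{proof}

\begin{lemma}[Duhamel formula]\label{lem:duhamel}
Let $\gamma=q+F$ be bounded, continuous and positive, and let $X$ solve $\MP(\gamma,-\gamma)$ from $\mu_0$. Then
\begin{equation}\label{eq:expmom}
\E e^{2\ip{X_\sigma}{1}}\le e^{2\ip{\mu_0}{1}}
\end{equation}
for each bounded stopping time $\sigma$. For $w\in\HH$ and $t\ge0$,
\begin{equation}\label{eq:duhamel}
\E e_w(X_t)=e_{w_t}(\mu_0)+\frac12\int_0^t\E\Big[\big\langle X_s,F(X_s,\cdot)(w_{t-s}^2-1)\big\rangle\,e_{w_{t-s}}(X_s)\Big]ds .
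\end{equation}
\end{lemma}

\begin{proof}
The total mass has drift $-\ip{X_s}{\gamma}\,ds$ and bracket $\ip{X_s}{\gamma}\,ds$. By It\^o's formula, $e^{2\ip{X}{1}}$ is a nonnegative local martingale. This gives \eqref{eq:expmom}.

Put $v_s=w_{t-s}-1$. This is a mild solution of
$$\partial_sv+Av=\tfrac12q(v^2+2v).$$
Let $J_m=m(m-A)^{-1}$. Then $s\mapsto J_mv_s$ is $C^1$ in $C(E;\C)$ and continuous in $D(A)$. Moreover,
$$(\partial_s+A)J_mv=J_m\big[\tfrac12q(v^2+2v)\big].$$
By Riemann sums, \eqref{eq:mp} extends to such time-dependent test functions. As $m\to\infty$, $J_m$ converges to the identity uniformly on compact subsets of $C(E;\C)$. We conclude that
$$
d\ip{X_s}{v_s}=\big\langle X_s,\tfrac12q(v_s^2+2v_s)-\gamma v_s\big\rangle\,ds+dL_s,
$$
where $L$ is a complex continuous local martingale whose bilinear bracket is $\ip{X_s}{\gamma v_s^2}\,ds$.

By It\^o's formula, the drift of $e^{-\ip{X_s}{v_s}}$ is
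$$
e^{-\ip{X_s}{v_s}}\big\langle X_s,\tfrac12(\gamma-q)(v_s^2+2v_s)\big\rangle\,ds ,
$$
and $v_s^2+2v_s=w_{t-s}^2-1$. By \eqref{eq:expmom}, the exponential is bounded in $L^2$ over stopping times. The drift is bounded by $Ce^{2\ip{X_s}{1}}$. So we may remove the localization and take expectations, which gives \eqref{eq:duhamel}.
\end{proof}

\section{Proof of weak uniqueness: locally Fourier rates}

\subsection{Uniqueness in law at each fixed time}

\begin{proposition}[Small perturbations]\label{prop:small}
Let $\gamma=q+F$, where $q\in C(E;\R)$, $q\ge\lambda>0$, and $F\in\FF_\kappa$ is real with
\begin{equation}\label{eq:small}
\|F\|_\kappa<\frac{\lambda\kappa}{24}.
\end{equation}
If $X$ and $X'$ solve $\MP(\gamma,-\gamma)$ from the same $\mu_0$, then $X_t$ and $X'_t$ have the same law for every $t$.
\end{proposition}

\begin{proof}
By \eqref{eq:small}, $\gamma$ is bounded and positive. Write $D_t(\Phi)=\E\Phi(X_t)-\E\Phi(X'_t)$, and set
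$$
N=\sup_{t\ge0}\ \sup_{w\in\HH}\frac{|D_t(e_w)|}{S(w)^{\kappa/2}} .
$$
By \eqref{eq:expmom}, $N\le2e^{\ip{\mu_0}{1}}<\infty$. The same moment bound justifies each use of Fubini's theorem below.

\textbf{Step 1: One Fourier mode.} For $v\in\HH$, $g\in C(E;\C)$ and $\psi\in C(E;\R)$, put
$$\Phi_{v,g,\psi}(\mu)=\ip{\mu}{g(v^2-1)}\,e^{i\ip{\mu}{\psi}}\,e_v(\mu).$$
We claim that for every $s\ge0$,
\begin{equation}\label{eq:mode}
|D_s(\Phi_{v,g,\psi})|\le8\big(\tfrac92\big)^{\kappa/2}N\,\|g\|\,(1+\|\psi\|)^\kappa\,\varrho(v)\,S(v)^{1+\kappa/2}.
\end{equation}
We may assume that $\|g\|=1$. We may also assume that $\varrho(v)>0$, since otherwise $\Phi_{v,g,\psi}=0$. Put $r=(8\varrho(v)S(v))^{-1}$ and $v_\zeta=v+\zeta g(v^2-1)-i\psi$. Cauchy's formula gives
$$
\Phi_{v,g,\psi}(\mu)=-\partial_\zeta\big|_{\zeta=0}\,e_{v_\zeta}(\mu)=-\frac1{2\pi i}\oint_{|\zeta|=r}e_{v_\zeta}(\mu)\,\frac{d\zeta}{\zeta^2}.
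$$
By Lemma \ref{lem:moves}, on this circle $v_\zeta\in\HH$ and
$$S(v_\zeta)\le\tfrac92(1+\|\psi\|)^2S(v).$$
Applying $D_s$ and using the definition of $N$ proves \eqref{eq:mode}.

\textbf{Step 2: The contraction.} Subtract \eqref{eq:duhamel} for the two solutions, and insert a representation \eqref{eq:fourier} of $F$. The terms at time zero cancel, so
$$
D_t(e_w)=\frac12\int_0^t\!\int D_s\big(\Phi_{w_{t-s},g_\omega,\psi_\omega}\big)\,\pi(d\omega)\,ds .
$$
Use \eqref{eq:mode}, take the infimum over representations, and then apply \eqref{eq:integral}:
\begin{align*}
|D_t(e_w)|&\le4\big(\tfrac92\big)^{\kappa/2}N\|F\|_\kappa\int_0^\infty\varrho(w_s)S(w_s)^{1+\kappa/2}\,ds\\
&\le\frac{8\cdot3^\kappa}{\lambda\kappa}\,\|F\|_\kappa\,N\,S(w)^{\kappa/2}.
\end{align*}
Thus $N\le24(\lambda\kappa)^{-1}\|F\|_\kappa N$, and \eqref{eq:small} forces $N=0$. Taking $w=1+\phi$ with $\phi\ge0$ shows that $X_t$ and $X_t'$ have the same Laplace functional.
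\end{proof}

\subsection{From one-time marginals to the path law}

\begin{corollary}\label{cor:small}
If $\gamma$ is as in Proposition \ref{prop:small}, then $\MP(\gamma,b)$ is well posed for every bounded Borel $b$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:small} holds from every initial state. So (M2) gives uniqueness of the path law for $b=-\gamma$. Lemma \ref{lem:girsanov} transfers it to any $b$, and Lemma \ref{lem:exist} gives existence.
\end{proof}

\subsection{Removing the smallness assumption}

\begin{lemma}[The local oscillation is small in $\FF_\kappa$]\label{lem:cutoff}
Let $F\in\FF_\kappa$, $\mu_0\in\M$ and $\varepsilon>0$. There are an open neighbourhood $U$ of $\mu_0$ and $F'\in\FF_\kappa$, with $\|F'\|_\kappa<\varepsilon$, such that
$$F(\mu,x)-F(\mu_0,x)=F'(\mu,x)\qquad\text{on }U\times E.$$
\end{lemma}

\begin{proof}
Fix a representation \eqref{eq:fourier} for which $\pi'=\|g_\omega\|(1+\|\psi_\omega\|)^\kappa\pi$ is a finite measure. Then
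\begin{equation}\label{eq:diff}
F(\mu,x)-F(\mu_0,x)=\int g_\omega(x)\,e^{i\ip{\mu_0}{\psi_\omega}}\big(e^{i\ip{\mu-\mu_0}{\psi_\omega}}-1\big)\,\pi(d\omega).
\end{equation}
Since $C(E;\R)$ is Polish, it has a compact subset $\mathcal K$ with $\pi'(\psi_\omega\notin\mathcal K)<\varepsilon/4$. The part of \eqref{eq:diff} with $\psi_\omega\notin\mathcal K$ has norm less than $\varepsilon/2$. We leave it unchanged.

Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. For $\eta\in(0,1)$ put $h_\eta(t)=(e^{it}-1)\chi(t/\eta)$. This function is supported in an interval of length $O(\eta)$, and $|h_\eta^{(j)}|\le C\eta^{1-j}$ for $j\le3$. Hence $h_\eta(t)=\int a_\eta(\tau)e^{i\tau t}d\tau$, where
$$
|a_\eta(\tau)|\le\frac{C\eta^2}{(1+\eta|\tau|)^{3}},\qquad\int|a_\eta(\tau)|(1+|\tau|)^\kappa\,d\tau\le C\eta^{1-\kappa}.
$$
In the part of \eqref{eq:diff} with $\psi_\omega\in\mathcal K$, replace the last factor by $h_\eta(\ip{\mu-\mu_0}{\psi_\omega})$. Since $1+\|\tau\psi\|\le(1+|\tau|)(1+\|\psi\|)$, the result has norm at most $C\eta^{1-\kappa}\int d\pi'$. This is less than $\varepsilon/2$ for small $\eta$.

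The replacement changes nothing on
$$U=\Big\{\mu:\sup_{\psi\in\mathcal K}|\ip{\mu-\mu_0}{\psi}|<\eta\Big\}.$$
This set is open, because weak convergence is uniform on compact subsets of $C(E;\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Existence is Lemma \ref{lem:exist}. Fix $\mu_0\in\M$, and put $q=\gamma(\mu_0,\cdot)$ and $\lambda=\min q>0$. Near $\mu_0$, the rate agrees with an element of some $\FF_\kappa$. Apply Lemma \ref{lem:cutoff} with $\varepsilon=\lambda\kappa/24$. Then $\tilde\gamma=q+\re F'$ agrees with $\gamma$ near $\mu_0$, and $\MP(\tilde\gamma,b)$ is well posed by Corollary \ref{cor:small}.

We finish by the localization argument of Stroock and Varadhan. By the Lindel\"of property, there are open sets $V_l,U_l$ and rates $\gamma_l$, for $l\ge1$, with the following properties:
\begin{itemize}
\item the sets $V_l$ cover $\M$, and $\overline{V_l}\subset U_l$;
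\item $\gamma_l=\gamma$ on $U_l\times E$, and $\MP(\gamma_l,b)$ is well posed.
\end{itemize}
Let $l(\mu)$ be the least $l$ with $\mu\in V_l$. Set $\tau_0=0$ and
$$\tau_{j+1}=\inf\{t\ge\tau_j:X_t\notin U_{l(X_{\tau_j})}\}.$$
By (M3), a solution of $\MP(\gamma,b)$ from $\mu$, stopped at $\tau_1$, has the law of the stopped solution of $\MP(\gamma_{l(\mu)},b)$. By (M1) and induction, its law up to each $\tau_j$ is determined.

It remains to check that $\tau_j\to\infty$ along every continuous path. Suppose instead that $\tau_j\uparrow\tau<\infty$. Since $X_\tau$ lies in one of the open sets $V_l$, the indices $l(X_{\tau_j})$ are bounded. So some index $l$ occurs infinitely often, and $X_\tau\in\overline{V_l}\subset U_l$. But $X_{\tau_{j+1}}\notin U_l$ for infinitely many $j$, which contradicts continuity at $\tau$. This proves uniqueness. The strong Markov property follows from (M2).
\end{proof}

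\section{Local averages and the other examples}

We prove Proposition \ref{prop:examples}. Fix $K>0$ and work on the open set $U=\{\mu:\ip{\mu}{1}<K\}$. On the torus, let $(u_m)$ be the real trigonometric basis, normalized by $\|u_m\|=1$. Choose a real $\vartheta\in C_c^\infty(\R)$ with $\vartheta(t)=t$ for $|t|\le K$, and put
$$\ell_m(\mu)=\vartheta(\ip{\mu}{u_m}).$$
Then $\ell_m(\mu)=\ip{\mu}{u_m}$ on $U$. Fourier inversion of $\vartheta$ gives $\sup_m\|\ell_m\|_\kappa<\infty$ for each $\kappa\in(0,1)$.

\subsection{Local averages}

\begin{proof}[Proof of Proposition \ref{prop:examples}(a) and Theorem \ref{thm:main}]
Fix any $\kappa\in(0,1)$, and write $y(\mu,x)=\ip{\mu}{k(x,\cdot)}$. This vector is bounded on $U\times\T^d$, so we may multiply $G$ by a smooth cutoff in $y$. Then
$$
G(x,y)=\int_{\R^n}a(x,\xi)e^{i\xi\cdot y}\,d\xi,\qquad|a(x,\xi)|\le C(1+|\xi|)^{-n-d-1},
$$
with $a$ continuous. Since $k$ is smooth, we also have
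$$k(x,x')=\sum_mk_m(x)u_m(x'),\qquad\sum_m\big(\|k_m\|+\operatorname{Lip}(k_m)\big)<\infty .$$

For each $l\ge0$, take a continuous partition of unity $(\chi_{lj})_j$ on $\T^d$ with at most $C2^{ld}$ members. We require $\chi_{lj}$ to be supported within distance $2^{-l}$ of a point $x_{lj}$. Let $\chi'_{lj}:\T^d\to[0,1]$ be continuous, equal to $1$ on the support of $\chi_{lj}$, and zero at distance at least $2^{1-l}$ from $x_{lj}$. Define
$$
v_{lj}(\mu,x)=\chi'_{lj}(x)\sum_m\big(k_m(x)-k_m(x_{lj})\big)\,\ell_m(\mu).
$$
Each component of $v_{lj}$ has $\FF_\kappa$-norm at most $C2^{-l}$. For $\mu\in U$ and $x$ in the support of $\chi_{lj}$,
$$y(\mu,x)=y(\mu,x_{lj})+v_{lj}(\mu,x).$$
Consequently, on $U\times\T^d$,
\begin{equation}\label{eq:cells}
\gamma(\mu,x)=\sum_{l,j}\int_{2^l\le1+|\xi|<2^{l+1}}a(x,\xi)\,\chi_{lj}(x)\,e^{i\ip{\mu}{\xi\cdot k(x_{lj},\cdot)}}\,e^{i\xi\cdot v_{lj}(\mu,x)}\,d\xi .
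\end{equation}

Fix a representation of each component of $v_{lj}$, and expand the last exponential in its power series. This gives a representation of the form \eqref{eq:fourier} that is measurable in $\xi$, with norm at most $e^{C|\xi|2^{-l}}\le C$. The other exponential has norm at most $C2^{l\kappa}$. The $l$-th shell has volume at most $C2^{ln}$. So the right side of \eqref{eq:cells} has norm at most
$$
C\sum_{l\ge0}2^{ld}\,2^{ln}\,2^{-l(n+d+1)}\,2^{l\kappa}<\infty .
$$
Since $K$ was arbitrary, $\gamma$ is locally Fourier. Theorem \ref{thm:main} now follows from Theorem \ref{thm:general}.
\end{proof}

\subsection{H\"older and analytic rates}

\begin{proof}[Proof of Proposition \ref{prop:examples}(b)--(d)]
(b) On $U$ we may take $h$ to have compact support. By the Cauchy--Schwarz inequality, $\int|\hat h(\xi)|(1+|\xi|)^\kappa d\xi<\infty$ for $\kappa<s-n/2$. Fourier inversion gives \eqref{eq:fourier} with $\psi_\xi=\xi\cdot f$. A compactly supported $\beta$-H\"older function lies in $H^s$ for every $s<\beta$, which gives the last assertion.

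(c) Let $\Psi$ be the centred Gaussian field with covariance $(1-\Delta)^{-s}$. Since $s>d/2$, it is continuous and $\E\|\Psi\|<\infty$. The variable $\ip{\mu-\nu}{\Psi}$ is Gaussian with variance $\|\mu-\nu\|_{H^{-s}}^2$. So on $U$,
$$
\|\mu-\nu\|_{H^{-s}}^\beta=c_\beta\,\E\Big[\|\Psi\|^\beta\,h\big(\ip{\mu-\nu}{\Psi/\|\Psi\|}\big)\Big].
$$
Here $h(t)$ is $|t|^\beta$ times a smooth cutoff equal to $1$ for $|t|\le K+\ip{\nu}{1}$. Since $\hat h(\tau)=O((1+|\tau|)^{-1-\beta})$, the right side lies in $\FF_\kappa$ for $\kappa<\beta$.

(d) Take $K>\ip{\mu_0}{1}$. By Cauchy's estimates and polarization,
$$\gamma(\mu,\cdot)=\sum_{p\ge0}B_p(\mu-\mu_0,\dots,\mu-\mu_0)$$
near $\mu_0$. Here $B_p$ is a $C(E;\C)$-valued $p$-linear form on $H^{-s}$, of norm at most $C_0^{p+1}$. In $H^{-s}$ we have
$$\mu-\mu_0=\sum_m\ip{\mu-\mu_0}{u_m}\,u_m^*,\qquad u_m^*=u_m/\|u_m\|_{L^2}^2 ,$$
and $\sum_m\|u_m^*\|_{H^{-s}}<\infty$ because $s>d$.

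Put $\ell'_m=\ell_m-\ell_m(\mu_0)$ for all large $m$. For the finitely many other $m$, let $\ell_m'$ be given by Lemma \ref{lem:cutoff} applied to $\ell_m$. We can arrange that $\ell'_m(\mu)=\ip{\mu-\mu_0}{u_m}$ for all $m$ on a common neighbourhood of $\mu_0$, and that
$$\sum_m\|\ell'_m\|_\kappa\,\|u_m^*\|_{H^{-s}}<\frac1{2C_0}.$$
Then the series
$$\sum_p\sum_{m_1,\dots,m_p}B_p(u^*_{m_1},\dots,u^*_{m_p})\,\ell'_{m_1}\cdots\ell'_{m_p}$$
converges absolutely in $\FF_\kappa$, and it equals $\gamma$ near $\mu_0$.
\end{proof}

\section{Proof of the extension to the whole space}

\begin{proof}[Proof of Corollary \ref{cor:rd}]
Put $\lambda=\inf G$. The proof of Lemma \ref{lem:girsanov} applies without change on $\R^d$, so we may take $b=0$. Let $X$ be a solution from $\mu_0$. Take $R$ so large that $\mu_0$ is supported in $\{|x|\le R/2\}$.

\textbf{Step 1: The support stays bounded.} We adapt an argument of Iscoe \cite{Isc88}. For $\varepsilon>0$ put
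$$
p(x)=\big(1-|x|^2/R^2\big)_+^3,\qquad c=\frac{16(10+d)}{\lambda R^2},\qquad\phi=c\,(p+\varepsilon)^{-2/3}.
$$
Then $\phi\in C_b^2(\R^d)$. We have $|\nabla p|^2\le36R^{-2}p^{4/3}$ and $-\Delta p\le6dR^{-2}p^{1/3}$. Hence
$$\Delta\phi\le(40+4d)\,cR^{-2}(p+\varepsilon)^{-4/3}=\tfrac\lambda4\phi^2 .$$
Since $\gamma\ge\lambda$, It\^o's formula shows that
$$\exp\Big(-\ip{X_t}{\phi}-\frac\lambda4\int_0^t\ip{X_s}{\phi^2}\,ds\Big)$$
is a bounded submartingale. We have $\phi\le2c$ on the support of $\mu_0$, and $\phi=c\varepsilon^{-2/3}$ on $\{|x|>R\}$. Letting $\varepsilon\to0$ and then $t\to\infty$ gives
$$\PP\Big(\int_0^\infty X_s(\{|x|>R\})\,ds=0\Big)\ge e^{-2c\ip{\mu_0}{1}}.$$
Let $\tau_R=\inf\{t:X_t(\{|x|>R\})>0\}$. By weak continuity of $X$, the event above implies $\tau_R=\infty$. So
\begin{equation}\label{eq:support}
\PP(\tau_R<\infty)\le CR^{-2},
\end{equation}
with $C$ independent of the solution.

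\textbf{Step 2: Comparison with a large torus.} Let $k$ be supported in $\{|x|\le R_0\}$, and take $L>2R+R_0$. Up to time $\tau_R$, the projection of $X$ to $\R^d/L\mathbb Z^d$ solves the martingale problem on that torus, with the periodized kernel. That problem is well posed by Theorem \ref{thm:main}, in which the side length plays no role. By (M3), the projection agrees up to $\tau_R$ with a process whose law does not depend on the solution $X$.

On $\{\tau_R=\infty\}$, $X$ is recovered from this process by lifting to $[-L/2,L/2)^d$. By \eqref{eq:support}, the finite-dimensional distributions of any two solutions therefore differ by at most $2CR^{-2}$ in total variation. Letting $R\to\infty$ proves uniqueness.
\end{proof}

\end{document}
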